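# Ovchinnikov's theorem with the sharp constant and for any number of weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ovchinnikov's theorem, in the vector-valued form given by Peetre, interpolates operators from a couple of weighted $L^\infty$ spaces to a couple of weighted $L^1$ spaces. We show that its best constant is exactly $2$. We then prove the theorem for $n$-tuples and all monotone homogeneous functions of $n$ weights, and show that the best constant grows exponentially in $n$. As consequences, Peetre's nuclear description of orbits and the interpolation property of the Calderón–Lozanovskii construction extend to $n$-tuples.

## 1. Known and new results

### Notation

Scalars are real or complex. A *weight* is a measurable function with values in $(0,\infty)$.

A *space of sections* over a measure space $\Omega$ is a module $D$ over $L^0(\Omega)$ with a pointwise norm $|\cdot|:D\to L^0_+(\Omega)$. This means that $|x+y|\le|x|+|y|$, $|fx|=|f||x|$, and $|x|=0$ only for $x=0$. Examples are scalar functions, strongly measurable Banach-valued functions, and measurable sections of Banach bundles. Put
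$$L^p(w;D)=\{x\in D: w|x|\in L^p\},\qquad \|x\|=\|w|x|\|_p.$$

For tuples $\bar X=(X_1,\dots,X_n)$ and $\bar Y=(Y_1,\dots,Y_n)$, the notation $T:\bar X\to\bar Y$ means that $T:\sum X_i\to\sum Y_i$ is linear and that each $M_i=\|T\|_{X_i\to Y_i}$ is finite. We write $\|T\|=\max_iM_i$.

Let $D,E$ be spaces of sections over $\Omega,\Omega'$, and let $\bar w,\bar z$ be $n$-tuples of weights on these measure spaces. We study operators
$$T:\big(L^\infty(w_i;D)\big)_{i=1}^n\to\big(L^1(z_i;E)\big)_{i=1}^n.\tag{1}$$

Let $\Phi_n$ be the class of functions $\varphi:(0,\infty)^n\to(0,\infty)$ that are nondecreasing in each variable and homogeneous of degree one. Write $\|T\|_\varphi\in[0,\infty]$ for the norm of $T$ from $L^\infty(\varphi(\bar w);D)$ to $L^1(\varphi(\bar z);E)$. For the given scalar field, let $C_n\in[0,\infty]$ be the least constant such that
$$\|T\|_\varphi\le C_n\|T\|$$
for all operators (1) and all $\varphi\in\Phi_n$.

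### Previous results

The functions in $\Phi_2$ are those of the form $a/\rho(a/b)$ with $\rho$ quasi-concave. Thus the classical theorem says that $C_2<\infty$.

Ovchinnikov [O1] proved it for sequence spaces using Grothendieck's inequality. Janson [J] gave an elementary proof. Peetre [P, §§2.4, 5] extended it to Banach bundles over measure spaces. He also showed [P, §4.2] that it is equivalent to the following statement: whenever $y=Tx$, there is a nuclear operator between the couples that takes $x$ to $y$. Ovchinnikov [O2] later described the orbits between arbitrary couples of weighted Lebesgue spaces.

The main application is the interpolation property of the Calderón–Lozanovskii construction for couples of lattices; see [O1], [N] and [BK, Theorem 4.3.11]. Raynaud and Tradacete [RT] extended it to a large class of quasi-Banach lattices.

The known proofs lose constants through Grothendieck's inequality or through a lacunary discretization of $\rho$. For the Calderón–Lozanovskii construction, discretization gives the factor $3+2\sqrt2$ in the nondegenerate case [RT, §3]. For the special couples $(L^p,L^q)$, Karlovich and Maligranda [KM] obtained a constant below $4$, and below $2$ in some ranges of exponents. To my knowledge, the value of $C_2$ had not been determined.

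All these results concern two spaces. For $n\ge3$, products of powers are covered by complex interpolation. The real method for tuples is developed in [Sp], [AK] and [LN]. I know of no earlier proof that $C_3<\infty$.

### New results

**Theorem A.** For $n=2$, every operator (1) and every $\varphi\in\Phi_2$ satisfy
$$\|T\|_\varphi\le M_1+M_2.$$
This is optimal for each pair $M_1,M_2>0$. In particular, $C_2=2$ over both scalar fields.

**Theorem B.** Ovchinnikov's theorem holds for every number of weights. For $n\ge2$,
$$2^{n/72}\le C_n\le 38\sqrt n\,2^n.$$
For complex scalars, $38$ can be replaced by $19$.

Thus $\log C_n$ has order exactly $n$. The exact exponential rate is not determined here.

Following [P], call $S:\bar X\to\bar Y$ *nuclear* if $Sa=\sum_m\ell_m(a)y_m$, where $\ell_m\in(\sum X_i)^*$, $y_m\in\bigcap Y_i$, and
$$\sum_m\max_i\|\ell_m\|_{X_i^*}\|y_m\|_{Y_i}<\infty.$$
The infimum of these sums is $\|S\|_{\rm nuc}$. For $\tau\in(0,\infty)^n$ put
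$$K(\tau,x)=\inf\Big\{\sum_i\tau_i\|x_i\|_{X_i}:x=\sum_i x_i\Big\}.$$
Reciprocals of vectors and inequalities between vectors are taken coordinatewise.

**Theorem C.** Let $\bar X,\bar Y$ be the tuples in (1), let $0\ne x\in\sum X_i$, and let $y\in\sum Y_i$. The following are equivalent.

1. $y=Tx$ for some $T:\bar X\to\bar Y$.
2. $\displaystyle I:=\int_{\Omega'}\frac{|y|}{K(1/\bar z,x)}<\infty$.
3. $y=Sx$ for some nuclear $S:\bar X\to\bar Y$.

Moreover, $I\le C_n\|T\|$, and for each $\varepsilon>0$ one can choose $S$ with $\|S\|_{\rm nuc}\le(1+\varepsilon)I$.

By a *Banach function lattice* we mean a Banach ideal space of functions on a $\sigma$-finite measure space that contains a strictly positive function. It has the *Fatou property* if its unit ball is closed under a.e. convergence.

Let $\varphi$ be continuous and concave on $[0,\infty)^n$, with restriction in $\Phi_n$. The Calderón–Lozanovskii space $\varphi(\bar X)$ has the norm
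$$\|x\|_{\varphi(\bar X)}=\inf\Big\{\max_i\|f_i\|_{X_i}: f_i\ge0,\ |x|\le\varphi(f_1,\dots,f_n)\Big\}.$$

**Theorem D.** Let $\bar X,\bar Y$ be $n$-tuples of Banach function lattices, and suppose that each $Y_i$ has the Fatou property. For every such $\varphi$ and every $T:\bar X\to\bar Y$,
$$\|T\|_{\varphi(\bar X)\to\varphi(\bar Y)}\le C_n\|T\|.$$
In particular, the constant for couples is at most $2$. No constant smaller than $C_n/n$ works for all such data.

## 2. Reduction to finite matrices

For a finite matrix $A=(a_{jk})$ and nonnegative vectors $v,u$, put
$$N_A(v,u)=\max\Big\{\Big|\sum_{j,k}a_{jk}f_jg_k\Big|:|f|\le v,\ |g|\le u\Big\}.$$
This is continuous and nondecreasing in $v$ and $u$. For strictly positive vectors it is the norm of $A:\ell^\infty(1/u)\to\ell^1(v)$.

Call a family $(v_i,u_i)_{i=1}^n$ of pairs of nonnegative vectors a *cover* if
$$\max_i v_i(j)u_i(k)\ge1\qquad\text{for all }j,k.$$

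We also consider weights $w,z$ satisfying
$$\frac{z(s)}{w(t)}\le\max_i\frac{z_i(s)}{w_i(t)}\qquad(s\in\Omega',\ t\in\Omega).\tag{2}$$
The weights $w=\varphi(\bar w)$ and $z=\varphi(\bar z)$ satisfy (2), by monotonicity and homogeneity. Fixing $s$ in (2) gives $\min_iw_i\le cw$ for some constant $c$. Hence $L^\infty(w;D)\subset\sum_iL^\infty(w_i;D)$, and $T$ is defined on $L^\infty(w;D)$.

**Proposition 1.** Let $\Psi:[0,\infty)^n\to[0,\infty)$ be continuous and nondecreasing in each variable. The following are equivalent.

(a) For all finite matrices and all covers,
$$\Big|\sum_{j,k}a_{jk}\Big|\le\Psi\big(N_A(v_1,u_1),\dots,N_A(v_n,u_n)\big).$$

(b) For all operators (1) and all weights satisfying (2),
$$\|T\|_{L^\infty(w;D)\to L^1(z;E)}\le\Psi(M_1,\dots,M_n).$$

(c) For all operators (1) and all $\varphi\in\Phi_n$, we have $\|T\|_\varphi\le\Psi(M_1,\dots,M_n)$.

In (a) it suffices to consider strictly positive covers.

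*Proof.* For the last assertion, add $\varepsilon$ to every entry of a cover and let $\varepsilon\downarrow0$. We have already seen that (b) implies (c).

Assume (c), and take a strictly positive cover. Put $w_i=1/u_i$, $z_i=v_i$ and
$$\varphi(a)=\min_k\max_i a_iu_i(k).$$
Then $\varphi\in\Phi_n$, $\varphi(\bar w)\le1$ and $\varphi(\bar z)\ge1$. Applying (c) to $A$ and the vector $(1,\dots,1)$ gives (a).

Assume (a). Let $|x|\le1/w$, and put $u_i=w/w_i$ and $v_i=z_i/z$. By (2), $\max_iv_i(s)u_i(t)\ge1$ for all $s,t$. Fix $\lambda>1$ and a large $R>1$, and let
$$F=\{s:R^{-1}\le v_i(s)\le R\text{ for all }i\}.$$

Choose measurable functions $\tilde v_i$ on $F$, with finitely many values, such that $\lambda v_i\le\tilde v_i\le\lambda^2v_i$. Choose measurable functions $\tilde u_i\le u_i$ on $\Omega$, with finitely many values, such that

- $\tilde u_i=0$ where $u_i<R^{-1}$;
- $\tilde u_i\ge u_i/\lambda$ where $R^{-1}\le u_i\le R$;
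- $\tilde u_i=R$ where $u_i>R$.

If $s\in F$ and $v_i(s)u_i(t)\ge1$, then $u_i(t)\ge R^{-1}$, and hence $\tilde v_i(s)\tilde u_i(t)\ge1$.

Let $(F_j)$ and $(G_k)$ be the finite partitions of $F$ and $\Omega$ into nonempty level sets of $(\tilde v_i)_i$ and $(\tilde u_i)_i$. The values $\tilde v_i(j)$ and $\tilde u_i(k)$ on these sets form a cover.

Since $z\le Rz_i$ on $F$, multiplication by $1_F$ maps $\sum_iL^1(z_i;E)$ into $L^1(z;E)$. By Hahn–Banach, there are functionals $\ell_j$ of norm at most one on $L^1(z;E)$ with
$$\ell_j(1_{F_j}Tx)=\int_{F_j}z|Tx|.$$
Set $a_{jk}=\ell_j\big(1_{F_j}T(1_{G_k}x)\big)$. Then $\sum_{j,k}a_{jk}=\int_Fz|Tx|$.

Fix $i$, and suppose that $|f_j|\le\tilde v_i(j)$ and $|g_k|\le\tilde u_i(k)$. The section $x'=\sum_kg_k1_{G_k}x$ satisfies $|x'|\le1/w_i$. Therefore
$$\Big|\sum_{j,k}a_{jk}f_jg_k\Big|\le\sum_j\tilde v_i(j)\int_{F_j}z|Tx'|\le\lambda^2\int z_i|Tx'|\le\lambda^2M_i.$$
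By (a), $\int_Fz|Tx|\le\Psi(\lambda^2M_1,\dots,\lambda^2M_n)$. Letting $\lambda\downarrow1$ and $R\to\infty$ proves (b). ∎

In particular, $C_n$ is the least $C$ for which (a), or equivalently (b), holds with $\Psi=C\max$.

## 3. Proof of Theorem A

The first step uses the classical representation of $e^{-|x-y|}$ as the covariance of the random telegraph signal.

**Lemma 2.** For nonnegative vectors $\alpha,\beta$,
$$\Big|\sum_{j,k}a_{jk}\min(1,\alpha_j^2\beta_k^2)\Big|\le N_A(\alpha,\beta).$$

*Proof.* By continuity we may assume that the vectors are strictly positive. Choose $x_0$ below all the numbers $\log\alpha_j$ and $-\log\beta_k$.

Take a Poisson process of intensity $1/2$. For $x\ge x_0$, let $\epsilon(x)$ be $1$ or $-1$ according as the number of its points in $[x_0,x]$ is even or odd. Then $\mathbb E\,\epsilon(x)\epsilon(y)=e^{-|x-y|}$. Since $\min(1,r^2)=re^{-|\log r|}$ for $r>0$,
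$$\min(1,\alpha_j^2\beta_k^2)=\mathbb E\big[\alpha_j\epsilon(\log\alpha_j)\cdot\beta_k\epsilon(-\log\beta_k)\big].$$
Multiply by $a_{jk}$, sum, and use the definition of $N_A$. ∎

**The upper bound.** Take a strictly positive cover $(v_1,u_1),(v_2,u_2)$. We will write the constant kernel $1$ exactly as a sum of two averages of the kernels in Lemma 2.

Put
$$\psi(a,b)=\min_k\max\{au_1(k),bu_2(k)\},$$
and for $\sigma\ge0$ put
$$q(\sigma)=\frac1{\psi(\sigma,1)},\qquad p(\sigma)=\sigma q(\sigma).$$
Both functions are continuous. The function $q$ is positive and nonincreasing. The function $p$ is nondecreasing, because $p(0)=0$ and $p(\sigma)=1/\psi(1,1/\sigma)$ for $\sigma>0$. For $a,b>0$,
$$\big(p(a/b),q(a/b)\big)=\frac{(a,b)}{\psi(a,b)}.$$

Let $s_j=v_1(j)/v_2(j)$ and $t_k=u_2(k)/u_1(k)$. We have $\psi(v_1(j),v_2(j))\ge1$ and $\psi(1/u_1(k),1/u_2(k))\le1$. Consequently
$$p(s_j)\le v_1(j),\quad q(s_j)\le v_2(j),\quad \frac1{p(t_k)}\le u_1(k),\quad\frac1{q(t_k)}\le u_2(k).\tag{3}$$

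Choose independent nonnegative random variables $U_k,V_j$ with distribution functions
$$\mathbb P(U_k\le\sigma)=\min\Big(1,\frac{p(\sigma)^2}{p(t_k)^2}\Big),\qquad
\mathbb P(V_j\le\sigma)=\min\Big(1,\frac{q(s_j)^2}{q(\sigma)^2}\Big)$$
for $\sigma\ge0$. Almost surely $U_k\le t_k$ and $V_j\le s_j$.

The variable $U_k$ has no atoms, so $\mathbb P(U_k=V_j)=0$. Hence
$$\begin{aligned}
1&=\mathbb P(U_k\le V_j)+\mathbb P(V_j\le U_k)\\
&=\mathbb E\min\Big(1,\frac{p(V_j)^2}{p(t_k)^2}\Big)+\mathbb E\min\Big(1,\frac{q(s_j)^2}{q(U_k)^2}\Big).
\end{aligned}\tag{4}$$

By (3) and monotonicity, $p(V_j)\le v_1(j)$ and $1/q(U_k)\le u_2(k)$ almost surely. Multiply (4) by $a_{jk}$, sum, and apply Lemma 2 inside each expectation. Using the other two inequalities in (3), we get
$$\Big|\sum_{j,k}a_{jk}\Big|\le N_A(v_1,u_1)+N_A(v_2,u_2).$$
Proposition 1 now gives $\|T\|_\varphi\le M_1+M_2$.

**Optimality.** Let $\Omega$ have one point and $\Omega'$ two points, with counting measures. Take
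$$w_1=w_2=1,\quad z_1=(1,\delta),\quad z_2=(\delta,1),\quad T1=(m_1,m_2),$$
where $0<\delta<1$ and $m_1,m_2>0$. Then $M_1=m_1+\delta m_2$ and $M_2=\delta m_1+m_2$. Any prescribed positive $M_1,M_2$ arise in this way for all small $\delta$. For $\varphi=\max$,
$$\|T\|_\varphi=m_1+m_2=\frac{M_1+M_2}{1+\delta}.$$
Let $\delta\downarrow0$. ∎

## 4. The upper bound in Theorem B

The preceding proof uses the linear order on the ratios of two weights. For more weights we use an identity that does not depend on $\varphi$. Its application by averaging over characters extends the device of Janson presented in [P, §5, Lemma 1].

Let $B(\mathbb R^n)$ be the Banach algebra of functions
$$b(\xi)=\int e^{\mathrm i\langle\theta,\xi\rangle}\,d\mu(\theta),$$
where $\mu$ is a finite complex measure and $\|b\|_B$ is its total variation. The norm is translation invariant and dominates the supremum norm. A function in $B(\mathbb R)$ keeps its norm when regarded as a function of one coordinate on $\mathbb R^n$. By Plancherel's theorem, $\|f*g\|_B\le\|f\|_2\|g\|_2$.

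**Proposition 3.** There are $b_1,\dots,b_n\in B(\mathbb R^n)$ with $\sum_i\|b_i\|_B\le19\sqrt n\,2^n$ and
$$\sum_{i=1}^nb_i(\xi)e^{\xi_i/2}=1\qquad\text{whenever }\max_i\xi_i\ge0.\tag{5}$$

*Proof.* We approximate a ramp function by functions $h_m$ whose $B$-norms grow only linearly. Their increments, multiplied by $e^{-t/2}$, will have exponentially small norms.

*Step 1: the approximations.* For integers $r\ge0$ let
$$\tau_r(t)=(1_{[0,r]}*1_{[0,r]})(t)=\big(\min(t,2r-t)\big)_+.$$
Then $\|\tau_r\|_B\le r$. Write each integer $m\ge1$ as $m=kn+r$ with $k\ge0$ and $1\le r\le n$. Define
$$d_m(t)=\frac1n(\tau_r-\tau_{r-1})(t+n-kn),\qquad h_m=d_1+\dots+d_m,\qquad h_0=0.$$
Thus
$$h_m(t)=\frac1n\sum_{l=0}^{k-1}\tau_n(t+n-ln)+\frac1n\tau_r(t+n-kn).$$
It follows that
$$\|h_m\|_B\le\frac mn,\qquad \lim_{m\to\infty}h_m(t)=\min\big(1,(1+t/n)_+\big).\tag{6}$$
The limit equals $1$ for $t\ge0$.

*Step 2: the increments.* The function $\tau_r-\tau_{r-1}$ takes values in $[0,2]$ and vanishes for $t\le r-1$. Hence $0\le d_m\le2/n$, and $d_m(t)=0$ for $t\le m-n-1$. Also, $d_m$ is continuous, compactly supported, and affine between consecutive integers. With $\Lambda(t)=(1-|t|)_+$, we therefore have
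$$d_m(t)=\sum_{l\ge m-n}d_m(l)\Lambda(t-l).$$

Now $\Lambda(t)e^{-t/2}=(f*f)(t)$ for $f(t)=e^{-t/2}1_{[-1/2,1/2]}(t)$. Its $B$-norm is at most $\|f\|_2^2=e^{1/2}-e^{-1/2}$. Consequently
$$\|d_m(t)e^{-t/2}\|_B\le\frac2n(e^{1/2}-e^{-1/2})\sum_{l\ge m-n}e^{-l/2}
=\frac{2(1+\sqrt e)}n\,e^{(n-m)/2}.\tag{7}$$

*Step 3: the functions $b_i$.* Define
$$b_i(\xi)=\sum_{m\ge1}d_m(\xi_i)e^{-\xi_i/2}\prod_{l<i}\big(1-h_m(\xi_l)\big)\prod_{l>i}\big(1-h_{m-1}(\xi_l)\big).$$
By (6) and (7), these series converge absolutely in $B(\mathbb R^n)$, and
$$\begin{aligned}
\sum_i\|b_i\|_B&\le2(1+\sqrt e)\sum_{m\ge1}\Big(1+\frac mn\Big)^{n-1}e^{(n-m)/2}\\
&=2(1+\sqrt e)\,e^nn^{1-n}\sum_{l>n}l^{n-1}e^{-l/2}.
\end{aligned}$$
We have
$$2(1-e^{-1/2})\,l^{n-1}e^{-l/2}\le\int_l^{l+1}t^{n-1}e^{-t/2}\,dt,$$
and the integral over $(0,\infty)$ equals $2^n(n-1)!$. Since $n!\le e\sqrt n\,(n/e)^n$, we obtain
$$\sum_i\|b_i\|_B\le\frac{1+\sqrt e}{1-e^{-1/2}}\cdot\frac{e^nn!}{n^n}\,2^n
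\le\frac{e(1+\sqrt e)}{1-e^{-1/2}}\sqrt n\,2^n<19\sqrt n\,2^n.$$

*Step 4: the identity.* Put $P_m(\xi)=\prod_l(1-h_m(\xi_l))$. Changing the factors one at a time gives
$$P_{m-1}(\xi)-P_m(\xi)=\sum_id_m(\xi_i)\prod_{l<i}\big(1-h_m(\xi_l)\big)\prod_{l>i}\big(1-h_{m-1}(\xi_l)\big).$$
Summing over $m$ shows that the left side of (5) equals $1-\lim_mP_m(\xi)$. If some $\xi_i\ge0$, this limit is zero by (6). ∎

Now take a strictly positive cover, and apply (5) with $\xi_l=2\log v_l(j)+2\log u_l(k)$. If $\mu_i$ represents $b_i$, this gives
$$1=\sum_i\int\Big(v_i(j)\prod_lv_l(j)^{2\mathrm i\theta_l}\Big)\Big(u_i(k)\prod_lu_l(k)^{2\mathrm i\theta_l}\Big)\,d\mu_i(\theta).$$
The two products over $l$ have modulus one. Multiplying by $a_{jk}$ and summing, we get, for complex scalars,
$$\Big|\sum_{j,k}a_{jk}\Big|\le\sum_i\|b_i\|_B\,N_A(v_i,u_i)\le19\sqrt n\,2^n\max_iN_A(v_i,u_i).$$

For a real matrix, the complex version of $N_A$ is at most twice the real version. Indeed, after multiplying $f$ by a unimodular constant we may take real parts, and
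$$\operatorname{Re}(f_jg_k)=\operatorname{Re}f_j\operatorname{Re}g_k-\operatorname{Im}f_j\operatorname{Im}g_k.$$
Proposition 1 gives both upper bounds in Theorem B. ∎

## 5. The lower bound in Theorem B

We construct a real matrix whose entries sum to $1$, together with a cover by rectangles on each of which it has exponentially small norm. The approach is inspired by spectral and rank methods for rectangle covers in complexity theory [Sh], [PR]. No result from those papers is needed.

Fix $r\ge1$, and let $G=\mathbb F_3^{8r}$. There are $\gamma_i\in G$ and $\beta_i\in\mathbb F_3$, for $1\le i\le24r$, such that:

(i) every $x\in G$ satisfies $\gamma_i\cdot x=\beta_i$ for some $i$;

(ii) any $2r$ of the vectors $\gamma_i$ are linearly independent.

To see this, choose them independently and uniformly. The probability that (i) fails is at most
$$3^{8r}(2/3)^{24r}=(8/9)^{8r}<0.39.$$
A fixed nontrivial linear combination of the $\gamma_i$ vanishes with probability $3^{-8r}$. Hence the probability that (ii) fails is at most
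$$3^{-8r}\sum_{k\le2r}\binom{24r}k2^k\le\Big(3^{-8}\cdot22^2\cdot(1+2/22)^{24}\Big)^r<0.6.$$
The two bounds sum to less than one, so a suitable choice exists.

Let $\omega=e^{2\pi\mathrm i/3}$. Define real functions on $G$ by
$$\chi_i(x)=-\tfrac12\big(\omega^{\gamma_i\cdot x-\beta_i}+\omega^{-(\gamma_i\cdot x-\beta_i)}\big),\qquad
\chi_J=\prod_{i\in J}\chi_i,\qquad c=\sum_{|J|\le r}\chi_J,$$
where $J$ ranges over subsets of $\{1,\dots,24r\}$ and $\chi_\emptyset=1$.

The expansion of $\chi_J$ in characters has frequencies $\sum_{i\in J}\pm\gamma_i$ and coefficients of modulus $2^{-|J|}$. By (ii), different choices of $J$ and of the signs give different frequencies as long as $|J|\le r$. In particular, $c$ has mean $1$. So the entries of the matrix
$$a_{st}=|G|^{-2}c(s-t),\qquad s,t\in G,$$
sum to $1$.

On the hyperplane $\gamma_i\cdot x=\beta_i$ we have $\chi_i=-1$. There $\chi_J$ cancels $\chi_{J\cup\{i\}}$ whenever $i\notin J$ and $|J|<r$. Thus $c$ agrees on this hyperplane with
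$$c_i=\sum_{|J|=r,\ i\notin J}\chi_J.$$
Every Fourier coefficient of $c_i$ has modulus at most $2^{-r}$.

For $1\le i\le24r$ and $\alpha\in\mathbb F_3$, let
$$v_{i,\alpha}=1_{\{s:\ \gamma_i\cdot s=\alpha+\beta_i\}},\qquad u_{i,\alpha}=1_{\{t:\ \gamma_i\cdot t=\alpha\}}.$$
By (i), applied to $s-t$, these $72r$ pairs form a cover. Each of the sets has density $1/3$, since $\gamma_i\neq0$.

Suppose that $|f|\le v_{i,\alpha}$ and $|g|\le u_{i,\alpha}$. Parseval's identity for normalized counting measure gives
$$\Big|\sum_{s,t}a_{st}f(s)g(t)\Big|=\big|\mathbb E_{s,t}\,c_i(s-t)f(s)g(t)\big|\le2^{-r}\|f\|_2\|g\|_2\le\frac{2^{-r}}3.$$
By Proposition 1, $C_{72r}\ge3\cdot2^r$.

The sequence $C_n$ is nondecreasing, since a pair in a cover may be repeated. For $n\ge72$ we conclude that $C_n\ge3\cdot2^{\lfloor n/72\rfloor}\ge2^{n/72}$. For $2\le n<72$, use $C_n\ge C_2=2$. This completes the proof of Theorem B. ∎

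## 6. Proof of Theorem C

The implication 3 ⇒ 1 is immediate.

**1 ⇒ 2.** For each $\tau\in(0,\infty)^n$, the triangle inequality applied to decompositions of $x$ gives
$$|x(t)|\min_i\tau_iw_i(t)\le K(\tau,x)\quad\text{for a.e. }t.\tag{8}$$
In particular, $K(\tau,x)>0$. So $K(\cdot,x)$ belongs to $\Phi_n$, and is therefore continuous. By considering rational $\tau$, we can choose the exceptional set in (8) independently of $\tau$.

Put $\psi(a)=1/K(1/a,x)$. Then $\psi\in\Phi_n$. Taking $\tau=1/\bar w(t)$ in (8) gives $\psi(\bar w)|x|\le1$ a.e. By Theorem B,
$$I=\int\psi(\bar z)|Tx|\le C_n\|T\|<\infty.$$

**2 ⇒ 3.** We follow the Hahn–Banach construction of [P, §4.1], with $\psi$ as above. Partition $\Omega'$ into countably many measurable sets $F_m$ such that
$$\zeta^m\le\bar z\le(1+\varepsilon)\zeta^m\quad\text{on }F_m,$$
for suitable $\zeta^m\in(0,\infty)^n$. Put $y_m=1_{F_m}y$.

Choose functionals $\ell_m$ on $\sum X_i$ with
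$$\ell_m(x)=1,\qquad|\ell_m(a)|\le\psi(\zeta^m)K(1/\zeta^m,a).$$
Then $\|\ell_m\|_{X_i^*}\le\psi(\zeta^m)/\zeta_i^m$, so
$$\max_i\|\ell_m\|_{X_i^*}\|y_m\|_{Y_i}\le(1+\varepsilon)\psi(\zeta^m)\int_{F_m}|y|\le(1+\varepsilon)\int_{F_m}\psi(\bar z)|y|.$$
The operator
$$Sa=\Big(\sum_m\ell_m(a)1_{F_m}\Big)y=\sum_m\ell_m(a)y_m$$
therefore satisfies $\|S\|_{\rm nuc}\le(1+\varepsilon)I$ and $Sx=y$. ∎

## 7. Proof of Theorem D

We use two standard facts.

- The Köthe dual $Y'$ of a Banach function lattice, with norm $\|g\|_{Y'}=\sup\{\int|fg|:\|f\|_Y\le1\}$, contains a strictly positive function [Z, Chapter 15].
- Komlós's theorem [Ko]: a bounded sequence in $L^1$ of a finite measure has a subsequence such that the Cesàro means of every further subsequence converge a.e. to one integrable function.

For $v\in[0,\infty)^n$ define
$$\hat\varphi(v)=\inf\{\langle u,v\rangle:u\ge0,\ \varphi(u)\ge1\}.$$
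This function is nondecreasing and homogeneous, and $\varphi(u)\hat\varphi(v)\le\langle u,v\rangle$. It is positive on $(0,\infty)^n$, because $\varphi(u)\le\varphi(1,\dots,1)\max_iu_i$.

It is also lower semicontinuous. Indeed, if $v^m\to v$ in $[0,\infty)^n$ and $0<\delta<1$, then eventually $v^m\ge(1-\delta)v$.

The next lemma is the part of Lozanovskii's duality theory (see [Lo] for couples) that we need in $n$ variables.

**Lemma 4.** Suppose that each $Y_i$ has the Fatou property. Let $h\ge0$ be measurable, and suppose that
$$\int h\,\hat\varphi(g_1,\dots,g_n)\le\sum_i\|g_i\|_{Y_i'}\qquad\text{for all }0\le g_i\in Y_i'.$$
Then $\|h\|_{\varphi(\bar Y)}\le1$.

*Proof.* Fix $\varepsilon>0$. As $u$ ranges over $\{\varphi\ge1\}$, the relatively open sets $\{v:\langle u,v\rangle<\hat\varphi(v)+\varepsilon\}$ cover the unit simplex. By compactness and homogeneity, there is a finite set $P\subset\{\varphi\ge1\}$ with
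$$\min_{u\in P}\langle u,v\rangle\le\hat\varphi(v)+\varepsilon\sum_iv_i\qquad(v\ge0).\tag{9}$$

First suppose that $h\in L^2\cap\bigcap_iY_i$. Put $\rho=1+\varepsilon\max_i\|h\|_{Y_i}$. In $L^2(\Omega';\mathbb R^n)$ consider the convex sets
$$\mathcal C=\{H:H(s)\in h(s)\operatorname{conv}P\text{ a.e.}\},\qquad
\mathcal B=\{H:\|H_i\|_{Y_i}\le\rho\text{ for all }i\}.$$
The set $\mathcal C$ is closed and bounded, hence weakly compact. The set $\mathcal B$ is closed by the Fatou property.

If they were disjoint, some $g\in L^2(\Omega';\mathbb R^n)$ would satisfy
$$\sup_{H\in\mathcal B}\int\langle H,g\rangle<\inf_{H\in\mathcal C}\int\langle H,g\rangle.$$
By monotone convergence, the left side equals $\rho\sum_i\|g_i\|_{Y_i'}$, so these norms are finite. By (9) and the hypothesis, the right side is at most
$$\int h\,\hat\varphi(|g_1|,\dots,|g_n|)+\varepsilon\sum_i\int h|g_i|\le\rho\sum_i\|g_i\|_{Y_i'}.$$
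This is a contradiction.

Hence there is $H\in\mathcal B\cap\mathcal C$. It is nonnegative, and concavity gives $\varphi(H)\ge h$. Letting $\varepsilon\downarrow0$ proves the lemma for such $h$.

For general $h$, choose $0\le h^m\uparrow h$ with $h^m\in L^2\cap\bigcap_iY_i$. The first part gives $H^m\ge0$ with $\varphi(H^m)\ge h^m$ and $\|H_i^m\|_{Y_i}\le1+1/m$.

Take a strictly positive integrable function $\eta\in\bigcap_iY_i'$. The sequences $(H_i^m)_m$ are bounded in $L^1(\eta)$. Applying Komlós's theorem to each coordinate in turn, we find a subsequence whose Cesàro means converge a.e. to some $H\ge0$. Concavity and continuity give $\varphi(H)\ge h$. The Fatou property gives $\|H_i\|_{Y_i}\le1$. ∎

**The upper bound.** Let $\|T\|\le1$ and $\|x\|_{\varphi(\bar X)}<1$. After adding small strictly positive functions, we have $|x|\le\varphi(\bar f)$ for weights $f_i$ with $\|f_i\|_{X_i}\le1$.

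Take weights $g_i\in Y_i'$. Put $m_i=\|g_i\|_{Y_i'}$ and $m=\sum_im_i$. The inclusions $L^\infty(1/f_i)\subset X_i$ and $Y_i\subset L^1(g_i/m_i)$ are contractive. So $T$ restricts to an operator (1) of norm at most one, with $w_i=1/f_i$ and $z_i=g_i/m_i$. Moreover,
$$\hat\varphi(\bar g(s))\,\varphi(\bar f(t))\le\sum_ig_i(s)f_i(t)\le m\max_i\frac{g_i(s)f_i(t)}{m_i}.$$
Thus (2) holds with $w=1/\varphi(\bar f)$ and $z=\hat\varphi(\bar g)/m$. Proposition 1(b) gives
$$\int|Tx|\,\hat\varphi(\bar g)\le C_n\sum_i\|g_i\|_{Y_i'}.$$

By adding small strictly positive functions and using monotonicity, this extends to all nonnegative $g_i\in Y_i'$. Lemma 4 yields $\|Tx\|_{\varphi(\bar Y)}\le C_n$.

**The lower bound.** Suppose that a constant $L$ works for all data in Theorem D. Given a matrix $A$ and a strictly positive cover, take
$$X_i=\ell^\infty(1/u_i),\qquad Y_i=\ell^1(v_i),\qquad\varphi(a)=\min_j\sum_iv_i(j)a_i.$$
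The cover condition gives $\varphi(u_1,\dots,u_n)\ge1$. Hence $(1,\dots,1)$ has norm at most one in $\varphi(\bar X)$.

If $|y|\le\varphi(y_1,\dots,y_n)$, then $\sum_j|y(j)|\le\sum_i\|y_i\|_{Y_i}$. So $\|y\|_{\ell^1}\le n\|y\|_{\varphi(\bar Y)}$. It follows that
$$\Big|\sum_{j,k}a_{jk}\Big|\le nL\max_iN_A(v_i,u_i).$$
By Proposition 1, $C_n\le nL$. ∎

## References

[AK] I. Asekritova and N. Krugljak, *On equivalence of K- and J-methods for (n+1)-tuples of Banach spaces*, Studia Math. 122 (1997).

[BK] Yu. A. Brudnyi and N. Ya. Krugljak, *Interpolation Functors and Interpolation Spaces I*, North-Holland, 1991.

[J] S. Janson, *Minimal and maximal methods of interpolation*, J. Funct. Anal. 44 (1981).

[KM] A. Yu. Karlovich and L. Maligranda, *On the interpolation constant for Orlicz spaces*, Proc. Amer. Math. Soc. 129 (2001).

[Ko] J. Komlós, *A generalization of a problem of Steinhaus*, Acta Math. Acad. Sci. Hungar. 18 (1967).

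[LN] T. Lamby and S. Nicolay, *A functorial approach to multi-space interpolation with function parameters*, arXiv:2601.12572.

[Lo] G. Ya. Lozanovskii, *On some Banach lattices IV*, Sibirsk. Mat. Zh. 14 (1973).

[N] P. Nilsson, *Interpolation of Banach lattices*, Studia Math. 82 (1985).

[O1] V. I. Ovchinnikov, *Interpolation theorems resulting from an inequality of Grothendieck*, Funktsional. Anal. i Prilozhen. 10 (1976).

[O2] V. I. Ovchinnikov, *Interpolation orbits in couples of Lebesgue spaces*, arXiv:math/0212229.

[P] J. Peetre, *Generalizing Ovchinnikov's theorem*, Technical Report, Lund, 1981; typed by P. G. Nilsson, arXiv:2310.03389.

[PR] T. Pitassi and R. Robere, *Strongly exponential lower bounds for monotone computation*, Proc. STOC 2017.

[RT] Y. Raynaud and P. Tradacete, *Calderón–Lozanovskii interpolation on quasi-Banach lattices*, arXiv:1611.09079.

[Sh] A. A. Sherstov, *The pattern matrix method*, SIAM J. Comput. 40 (2011).

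[Sp] G. Sparr, *Interpolation of several Banach spaces*, Ann. Mat. Pura Appl. 99 (1974).

[Z] A. C. Zaanen, *Integration*, North-Holland, 1967.
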